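\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\renewcommand{\S}{\mathcal S}
\newcommand{\sE}{\mathsf E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spect}{\operatorname{spect}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Outlier eigenvalues for non-Hermitian polynomials in random and deterministic matrices under a second moment condition}
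\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a noncommutative polynomial, $A$ a tuple of deterministic $N\times N$ matrices with limit $a$ in $*$-distribution, and $X$ a tuple of independent matrices with i.i.d.\ centered entries of variance one. No higher moment is assumed. We prove that, with probability tending to one, $P(X/\sqrt N,A)$ and $P(0,A)$ have equally many eigenvalues in any compact set whose boundary avoids the spectrum of $P(c,a)$, where $c$ is a circular system free from $a$. The only further hypothesis is a Hilbert--Schmidt condition on the resolvent of $P(0,A)$ near that boundary. We also obtain an isotropic law with rate $N^{-1/2}$. With four moments and a bounded resolvent, the equality of the counts holds almost surely. Examples show that this almost sure statement requires four moments and that the scale $N^{-1/2}$ in our conditions is sharp.
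\end{abstract}

\section{Introduction}
\subsection{Previous results}
Let $X_N$ be an $N\times N$ matrix with i.i.d.\ centered entries of variance one. The circular law describes the bulk of the spectrum of $X_N/\sqrt N$, but says nothing about individual eigenvalues outside the unit disk. Under a fourth moment assumption, Tao \cite{T} showed that the outliers of $X_N/\sqrt N+A_N$ approach those of $A_N$ when $A_N$ has bounded rank and norm. Bordenave and Capitaine \cite{BoC} treated deformations of full rank, and Coston, O'Rourke and Wood \cite{CRW} treated products.

Belinschi, Bordenave, Capitaine and C\'ebron \cite{BBCC} extended these results to an arbitrary polynomial. To state their theorem, write
\[
M_N=P\Big(\frac{X_N^{(1)}}{\sqrt N},\dots,\frac{X_N^{(u)}}{\sqrt N},A_N^{(1)},\dots,A_N^{(t)}\Big),\qquad M_N^{(0)}=P(0,A_N),
\]
and make the following assumption on the deterministic tuple $A_N=(A_N^{(1)},\dots,A_N^{(t)})$, which may be empty.
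\begin{itemize}
\item[\bf(A1)] The matrices $A_N^{(k)}$ have uniformly bounded norms, and $A_N$ converges in $*$-distribution to a tuple $a$ in a $C^*$-probability space $(\mathcal A,\varphi)$ with faithful trace.
\end{itemize}
Let $c=(c_1,\dots,c_u)$ be a free circular system in $\mathcal A$, free from $a$, and set
\[
\S=\spect P(c,a).
\]
Singular values are ordered as $s_1\ge\dots\ge s_N$. As in \cite{BoC}, a sequence $T_N$ is \emph{well-conditioned} on a compact set $\K$ if $\liminf_N\inf_{z\in\K}s_N(z-T_N)>0$. For a compact set $\Gamma$, consider the condition
\begin{itemize}
\item[\bf(A2)] $A_N=A_N'+A_N''$, where the matrices of the tuple $A_N''$ have bounded rank and norm, and $P(0,A_N')$ is well-conditioned on $\Gamma$.
\end{itemize}
Under {\bf(A2)} we put
\[
f_N(z)=\frac{\det(z-P(0,A_N))}{\det(z-P(0,A_N'))}.
\]

\begin{theorem}[\cite{BBCC}]\label{old}
Let the $X_N^{(v)}$ be corners of independent infinite arrays, the real and imaginary parts of whose entries are i.i.d., centered, of variance $1/2$ and with finite fourth moment. Let $\Gamma\subset\C\setminus\S$ be compact. Assume {\bf(A1)}, {\bf(A2)} and $\liminf_N\min_{\partial\Gamma}|f_N|>0$. Then almost surely, for large $N$, $M_N$ and $M_N^{(0)}$ have the same number of eigenvalues in $\Gamma$.
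\end{theorem}

The fourth moment enters these works through the boundedness of $\|X_N\|/\sqrt N$. Eigenvalues are less sensitive to large entries than the norm is: Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCGZ} proved that the spectral radius of $X_N/\sqrt N$ tends to $1$ in probability under a second moment only. The closest earlier work on outliers in this regime is due to Han \cite{H1}. He treats $X_N/\sqrt N+A_N$ when $A_N$ has boundedly many nonzero entries or has entries $O(1/N)$, and products of independent matrices with perturbations of the first kind. He notes that his computation does not cover general bounded rank perturbations, and that convergence of the resolvent is unknown with two moments. In \cite{BCGZ,H1}, the relevant determinant has degree at most one in each random entry. This fails for a general polynomial.

For arbitrary polynomials, convergence of the empirical spectral measure to the Brown measure was obtained recently in \cite{H3,CKMYZ,H4}. The result of \cite{H4} allows entries with a bounded density and $2+\varepsilon$ moments, but it concerns the bulk and does not exclude outliers. The convergence of the spectrum as a set in \cite{CKMYZ} is for Gaussian matrices. See also \cite{AEKN} for the location of the spectrum of linear pencils with light tails, and \cite{Mi} for computations of $\spect P(c)$.

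\subsection{Assumptions and results}
We use two assumptions on the random matrices. The first is the main one.
\begin{itemize}
\item[\bf(X2)] For each $N$, the entries $X_{ij}^{(v)}$ of $X_N^{(1)},\dots,X_N^{(u)}$ are independent centered complex random variables of variance at most one, and
\[
\delta_N^2:=\max_{v,i,j}\E\Big[|X^{(v)}_{ij}|^2\,\mathbf 1_{\{|X^{(v)}_{ij}|>\sqrt N/(\log N)^3\}}\Big]\longrightarrow0 .
\]
\item[\bf(X4)] The $X_N^{(v)}$ are corners of independent infinite arrays. Each array has i.i.d.\ centered complex entries with variance at most one and finite fourth moment.
\end{itemize}
\emph{Every fixed real or complex law with mean zero and variance one satisfies} {\bf(X2)}. Neither assumption restricts the dependence between real and imaginary parts.

\begin{definition}
A sequence $T_N$ is \emph{$L^2$-conditioned} on $U\subset\C$ if, with $0^{-2}=\infty$,
\begin{equation}\label{L2}
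\lim_{\varepsilon\to0}\ \limsup_{N\to\infty}\ \sup_{z\in U}\ \frac1N\sum_{i:\,s_i(z-T_N)\le\varepsilon}s_i(z-T_N)^{-2}=0 .
\end{equation}
\end{definition}

A sequence that is well-conditioned on $\K$ is $L^2$-conditioned on a neighborhood of $\K$. Condition \eqref{L2} also allows $r_N$ singular values to tend to zero, provided they are much larger than $\sqrt{r_N/N}$. Eigenvalues are always counted with algebraic multiplicity.

\begin{theorem}\label{main}
Assume {\bf(A1)}. Let $\Gamma$ be a compact set with $\partial\Gamma\cap\S=\emptyset$.
\begin{enumerate}
\item[(i)] Assume {\bf(X2)}, and that $M_N^{(0)}$ is $L^2$-conditioned on a neighborhood of $\partial\Gamma$. Then, with probability tending to one, $M_N$ and $M_N^{(0)}$ have the same number of eigenvalues in $\Gamma$.
\item[(ii)] Assume {\bf(X4)}, and that $M_N^{(0)}$ is well-conditioned on $\partial\Gamma$. Then the same holds almost surely for large $N$.
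\end{enumerate}
\end{theorem}

No decomposition of $A_N$ is required. The number of outliers may be unbounded, and $\Gamma$ may contain components of $\S$.

\begin{remark}\label{compare}
Assume {\bf(A2)}. Then $M_N^{(0)}=P(0,A_N')+\mathsf P\mathsf Q$, where $\mathsf P$ and $\mathsf Q^*$ are $N\times r$ matrices of bounded norm and $r$ is fixed. With $R'=(z-P(0,A'_N))^{-1}$,
\[
f_N=\det(I_r-\mathsf QR'\mathsf P),\qquad (z-M_N^{(0)})^{-1}=R'+R'\mathsf P(I_r-\mathsf QR'\mathsf P)^{-1}\mathsf QR'.
\]
Cramer's rule gives $\|(z-M_N^{(0)})^{-1}\|\le C(1+|f_N(z)|^{-1})$ on $\Gamma$. Hence Theorem \ref{main}(ii) contains Theorem \ref{old}, and Theorem \ref{main}(i) applies to the same deterministic data with two moments.
\end{remark}

The next result is quantitative. We write $Z_N=O_\P(\epsilon_N)$ if $Z_N$ is defined with probability tending to one and $Z_N/\epsilon_N$ is tight.

\begin{theorem}\label{rate}
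Assume {\bf(A1)} and {\bf(X2)}, and let $\Gamma\subset\C\setminus\S$ be compact.
\begin{enumerate}
\item[(i)] If $M_N^{(0)}$ is well-conditioned on $\Gamma$, then for all deterministic unit vectors $x_N,y_N$,
\[
\sup_{z\in\Gamma}\big|x_N^*\big((z-M_N)^{-1}-(z-M_N^{(0)})^{-1}\big)y_N\big|=O_\P(N^{-1/2}).
\]
\item[(ii)] Assume {\bf(A2)} and set $M_N'=P(X_N/\sqrt N,A_N')$. Then
\begin{equation}\label{ratio}
\sup_{z\in\Gamma}\Big|\frac{\det(z-M_N)}{\det(z-M_N')}-f_N(z)\Big|=O_\P(N^{-1/2}).
\end{equation}
If $\Gamma_N\subset\Gamma$ are deterministic compact sets with $\sqrt N\min_{\partial\Gamma_N}|f_N|\to\infty$, then with probability tending to one $M_N$ and $M_N^{(0)}$ have the same number of eigenvalues in $\Gamma_N$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{confine}
Assume {\bf(A1)} and {\bf(X2)}, and that $M_N^{(0)}$ is well-conditioned on every compact subset of $\C\setminus\S$. For each $\varepsilon>0$, with probability tending to one, the whole spectrum of $M_N$ lies within distance $\varepsilon$ of $\S$. This applies to every polynomial in the random matrices alone, with $\S=\spect P(c)$.
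\end{corollary}

\begin{corollary}\label{finite}
Assume {\bf(X2)}, and let the $A_N^{(k)}$ have bounded rank and norm, so that $a=0$. Fix $\varepsilon>0$ and $j\ge1$. Suppose that, for large $N$, $M_N^{(0)}$ has $j$ eigenvalues $\lambda_1,\dots,\lambda_j$ at distance at least $3\varepsilon$ from $\S$, and that its other eigenvalues are within distance $\varepsilon$ of $\S$. With probability tending to one, $M_N$ has exactly $j$ eigenvalues at distance greater than $2\varepsilon$ from $\S$. For a suitable labeling,
\[
\max_{i\le j}|\lambda_i(M_N)-\lambda_i|=O_\P(N^{-1/(2j)}).
\]
The error is $O_\P(N^{-1/2})$ if the distances between the $\lambda_i$ are bounded below.
\end{corollary}

These exponents are the ones found for Jordan blocks in light-tailed additive models \cite{BGR,BoC}.

We first prove that no eigenvalue enters a given set when the noise is switched on gradually.

\begin{theorem}\label{none}
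Assume {\bf(A1)}, and let $\K\subset\C\setminus\S$ be compact. Let $\mathcal E_N$ be the event that $P(wX_N/\sqrt N,A_N)$ has no eigenvalue in $\K$ for any $w\in\C$ with $|w|\le1$.
\begin{enumerate}
\item[(i)] Under {\bf(X2)}, if $M_N^{(0)}$ is $L^2$-conditioned on a neighborhood of $\K$, then $\P(\mathcal E_N)\to1$.
\item[(ii)] Under {\bf(X4)}, if $M_N^{(0)}$ is well-conditioned on $\K$, then almost surely $\mathcal E_N$ holds for large $N$.
\end{enumerate}
\end{theorem}

Section \ref{examples} discusses sharpness. Section \ref{free} contains two lemmas from free probability, and Section \ref{lin} reduces the problem to a linear pencil. Theorem \ref{none} is proved in Section \ref{no}, and the remaining results in Section \ref{stable}.

\section{Related results and examples}\label{examples}
The polynomial cannot be allowed to involve adjoints of the random matrices, since the largest eigenvalue of $X_NX_N^*/N$ can diverge under {\bf(X2)}. The examples below test the other restrictions. They are not used in the proofs.

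\subsection{Example 1: the almost sure statement needs four moments}
Let $X_N$ be the corner of an infinite array of independent copies of $\xi$, where $\E\xi=0$, $\E|\xi|^2=1$ and $\E|\xi|^4=\infty$. Let $A_N$ be the permutation matrix of $i\mapsto N+1-i$, and let $M_N=X_NA_N/\sqrt N$. The limit $a$ is unitary, so $ca$ is circular and $\S$ is the closed unit disk. Since $M_N^{(0)}=0$, all deterministic hypotheses of Theorems \ref{old} and \ref{main} hold for $\Gamma=\{2\le|z|\le16\}$.

\begin{proposition}
Almost surely, $M_N$ has an eigenvalue in $\Gamma$ for infinitely many $N$.
\end{proposition}
\begin{proof}
The events $E_{N,i}=\{4\sqrt N<|X_{i,N+1-i}|<8\sqrt N\}$, $1\le i\le N$, involve distinct entries of the array and are therefore independent. Their probabilities sum to $\sum_NN\,\P(4\sqrt N<|\xi|<8\sqrt N)$, which diverges because $\E|\xi|^4=\infty$.

Write $M_N=\widetilde M+\vartheta e_ie_i^*$ with $\vartheta=X_{i,N+1-i}/\sqrt N$, and let $g(z)=e_i^*(z-\widetilde M)^{-1}e_i$. The matrix $\sqrt N\widetilde M$ is independent of $\vartheta$ and satisfies {\bf(X2)}. By Theorems \ref{none} and \ref{rate}(i), with probability $1-o(1)$, $\widetilde M$ has no eigenvalue in $\Gamma$ and $|zg(z)-1|\le1/4$ on $\Gamma$. By symmetry this probability does not depend on $i$. If also $E_{N,i}$ occurs, then $|\vartheta g(z)-\vartheta/z|<|1-\vartheta/z|$ on $\partial\Gamma$. By Rouch\'e's theorem, $\det(z-M_N)=\det(z-\widetilde M)(1-\vartheta g(z))$ then has a zero in $\Gamma$.

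Thus the events $F_{N,i}=E_{N,i}\cap\{\spect M_N\cap\Gamma\ne\emptyset\}$ satisfy $\P(F_{N,i})=(1-o(1))\P(E_{N,i})$. For distinct indices, $\P(F_{N,i}\cap F_{N',i'})\le\P(E_{N,i})\P(E_{N',i'})$. The Kochen--Stone inequality \cite{KS} bounds $\P(\limsup F_n)$ below by $\limsup_n(\sum_{k\le n}\P(F_k))^2/\sum_{k,l\le n}\P(F_k\cap F_l)$ when $\sum\P(F_k)=\infty$. Here this lower bound equals one.
\end{proof}

\subsection{Example 2: the scale $N^{-1/2}$}
Let $M_N=X_N/\sqrt N+A_N$, and let $\ell=o(N)$ tend to infinity. For a polynomial $g$ of degree less than $\ell$, let $A(g)$ be the direct sum of $0_{N-\ell}$ and four times the companion matrix of $x^\ell-g(x)$. If the coefficient vector of $g$ is bounded, $A(g)$ is a bounded rank one perturbation of $A'=A(1)$. The matrix $A'$ is normal, with eigenvalues of modulus $0$ or $4$. Hence $a=0$, $\S$ is the closed unit disk, and
\[
f_N(z)=\frac{x^\ell-g(x)}{x^\ell-1},\qquad x=z/4 .
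\]
On compact subsets of $\{0<|z|<4\}$, all singular values of $z-A(g)$ but one are bounded below, and Remark \ref{compare} controls the last one.

Take first $g=0$, which gives a nilpotent Jordan block, and $\ell=\lfloor\beta\log_2N\rfloor$ with $0<\beta<1/2$. Near the circle $|z|=2$ the resolvent of $A(0)$ is unbounded, so Theorem \ref{old} does not apply there. Its norm is $o(\sqrt N)$, so \eqref{L2} holds. By Theorem \ref{main}, the spectrum of $M_N$ lies in $\{|z|\le2\}$ with probability tending to one.

Take next $\ell=\lfloor\sqrt N\rfloor$, $\Gamma=\{|z-2|\le1/2\}$, and
\[
g_1=N^{-1/2},\qquad g_2=N^{-1/2}(2x-1).
\]
In both cases $|f_N|\asymp N^{-1/2}$ near $\partial\Gamma$, so the sums in \eqref{L2} are bounded. For large $N$, $A(g_1)$ has no eigenvalue in $\Gamma$ and $A(g_2)$ has one. These two matrices are at Hilbert--Schmidt distance $O(N^{-1/2})$. If $X_N$ is a complex Ginibre matrix, the two laws of $M_N$ therefore have likelihood ratios bounded in $L^2$ and are mutually contiguous. So the conclusion of Theorem \ref{main}(i) fails for at least one of them.

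Consequently \eqref{L2} cannot be replaced by boundedness of the same sums. Likewise, in Theorem \ref{rate}(ii) it is not enough that $\sqrt N\min|f_N|$ be bounded below.

\section{Free probability theory}\label{free}
\subsection{Basic definitions}
We refer to \cite{MS} for background. Fix $m$ and $\zeta_1,\dots,\zeta_u\in\M_m=\M_m(\C)$. From now on, constants may depend on these data. Set
\[
\eta(b)=\sum_v\zeta_vb\zeta_v^*,\qquad\eta^*(b)=\sum_v\zeta_v^*b\zeta_v .
\]
We write $\sE$ for the partial trace $\mathrm{id}\otimes\tr_N$ on $\M_m\otimes\M_N$, and also for $\mathrm{id}\otimes\varphi$. For $B$ in $\M_m\otimes\M_N$ or $\M_m\otimes\mathcal A$, define the positive map
\[
\Delta_B(b)=\sE\big[B(\eta(b)\otimes1)B^*\big],\qquad b\in\M_m .
\]
For a matrix $T$ of any size, $\|T\|$ is the operator norm and $\|T\|_2^2=N^{-1}\Tr T^*T$.

\begin{definition}
Let $K\ge1$ and $0<\theta<1$. We call $B$ \emph{$(K,\theta)$-subcritical} if $\|B\|\le K$ and there is $h\in\M_m$ with $I\le h\le KI$ and $\Delta_B(h)\le\theta h$.
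\end{definition}

In that case $\Delta_B^p(I)\le K\theta^pI$ for all $p\ge0$. Moreover $wB$ is $(\rho K,\rho^2\theta)$-subcritical whenever $|w|\le\rho$ and $1\le\rho<\theta^{-1/2}$.

\subsection{Preliminary results}
The first lemma is one direction of the invertibility criterion of \cite{BBCC}. We prove it in the form we need.

\begin{lemma}\label{dyson}
Let $\Lambda\in\M_m\otimes C^*(1,a)$ and $y=\sum_v\zeta_v\otimes c_v$. If $Z=\Lambda-y$ is invertible, then $\Lambda$ is invertible and $\Lambda^{-1}$ is $(K,\theta)$-subcritical for some $K$ and $\theta$.
\end{lemma}
\begin{proof}
We work in the von Neumann algebra generated by $\mathcal A$ in the GNS representation of $\varphi$. Let $\sE_a$ be the trace preserving conditional expectation onto $\M_{2m}\otimes W^*(1,a)$, and put
\[
H_0=\begin{pmatrix}0&\Lambda\\\Lambda^*&0\end{pmatrix},\qquad S=\begin{pmatrix}0&y\\y^*&0\end{pmatrix},\qquad G(s)=\sE_a\big[(H_0-S-is)^{-1}\big],\quad s>0 .
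\]
By freeness and \cite[Theorem 3.5]{NSS}, $S$ is semicircular over the range of $\sE_a$. Its covariance is $\widetilde\eta\circ\sE$, where $\widetilde\eta(b)=\diag(\eta(b_{22}),\eta^*(b_{11}))$. The equation for the Cauchy transform of an operator-valued semicircular element \cite{HRS,MS} gives $G(s)=(H_0-is-\widetilde\eta(\sE G(s)))^{-1}$.

The diagonal blocks of $\sE G(s)$ are $is\,k_s$ and $is\,h_s$, where
\[
k_s=\sE[(ZZ^*+s^2)^{-1}],\qquad h_s=\sE[(Z^*Z+s^2)^{-1}].
\]
Therefore
\[
G(s)=(H_0-is\Theta_s)^{-1},\qquad\Theta_s=\diag\big(I+\eta(h_s),\,I+\eta^*(k_s)\big).
\]
Both $\Theta_s$ and $G(s)$ stay bounded as $s\to0$, because $Z$ is invertible. Hence $H_0=G(s)^{-1}+is\Theta_s$ is invertible, and so is $\Lambda$. Now $G(s)=H_0^{-1}+isH_0^{-1}\Theta_sH_0^{-1}+O(s^2)$. Taking the $(2,2)$ block, dividing by $is$ and letting $s\to0$, we get
\[
h_0=\sE[\Lambda^{-1}(\Lambda^{-1})^*]+\Delta_{\Lambda^{-1}}(h_0).
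\]
The matrix $h_0$ and the first term on the right are positive definite. A multiple of $h_0$ thus has the required property.
\end{proof}

The second lemma is a converse at finite $N$. It allows unequal variances and noncircular entries. Its proof is a factorization of Wiener--Hopf type on Fock space. Let $\iota=(v,i,j)$ range over $\{1,\dots,u\}\times\{1,\dots,N\}^2$, and let $e_{ij}$ be the matrix units.

\begin{lemma}\label{fock}
Let $(s_\iota,s'_\iota)_\iota$ be free standard semicircular elements, and let $\mu_\iota,\nu_\iota\in\C$ satisfy $\sigma_\iota^2:=|\mu_\iota|^2+|\nu_\iota|^2\le1$. Set
\[
Y_{\rm free}=N^{-1/2}\sum_\iota\zeta_v\otimes e_{ij}\otimes(\mu_\iota s_\iota+\nu_\iota s_\iota').
\]
There are $C$ and $N_0$, depending only on $K$ and $\theta$, such that $\|(I-BY_{\rm free})^{-1}\|\le C$ for all $N\ge N_0$ and all $(K,\theta)$-subcritical $B\in\M_m\otimes\M_N$.
\end{lemma}
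\begin{proof}
Realize $s_\iota=\ell_\iota+\ell_\iota^*$ and $s'_\iota=\ell_\iota'+\ell_\iota'^*$, where the creation operators $\ell_\iota,\ell'_\iota$ are isometries with mutually orthogonal ranges. Then $Y_{\rm free}=V+W$, where $V$ collects the creation operators and $W$ their adjoints. For $T=\sum T_{ij}\otimes e_{ij}\in\M_m\otimes\M_N$,
\begin{gather*}
V^*TV=\frac1N\sum_\iota\sigma_\iota^2\,\zeta_v^*T_{ii}\zeta_v\otimes e_{jj},\qquad
WTW^*=\frac1N\sum_\iota\sigma_\iota^2\,\zeta_vT_{jj}\zeta_v^*\otimes e_{ii},\\
WTV=\frac1N\sum_\iota(\mu_\iota^2+\nu_\iota^2)\,\zeta_vT_{ji}\zeta_v\otimes e_{ij}.
\end{gather*}
For $T\ge0$ this gives $V^*TV\le\eta^*(\sE T)\otimes I$ and $WTW^*\le\eta(\sE T)\otimes I$. Bounding the last expression by its Hilbert--Schmidt norm gives $\|WBV\|\le CN^{-1/2}$.

By induction on $p\ge1$,
\[
(BW)^p((BW)^p)^*\le B\big(\eta(\Delta_B^{p-1}(I))\otimes I\big)B^*,\qquad ((BV)^p)^*(BV)^p\le\widehat\Delta^p(I)\otimes I,
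\]
where $\widehat\Delta(b)=\eta^*(\sE[B^*(b\otimes I)B])$. This map is the adjoint of $\Delta_B$ for the trace pairing, so $\Tr\widehat\Delta^p(I)=\Tr\Delta_B^p(I)\le mK\theta^p$. Hence $\|(BW)^p\|+\|(BV)^p\|\le C\theta^{p/2}$, and $I-BW$ and $I-BV$ have uniformly bounded inverses. The lemma follows from
\[
I-BY_{\rm free}=(I-BW)(I-BV)-B\,WBV.\qedhere
\]
\end{proof}

\section{Linearization trick}\label{lin}
We use Anderson's linearization \cite[Proposition 3]{A}, as in \cite{BBCC}. There is a matrix polynomial of degree at most one,
\[
L=\begin{pmatrix}0&\mathbf u\\\mathbf v&Q\end{pmatrix}=\gamma\otimes1+\sum_{v=1}^u\zeta_v\otimes x_v+\sum_{k=1}^t\beta_k\otimes x_{u+k},
\]
with coefficients in some $\M_m$, such that $Q^{-1}$ is a matrix polynomial and $P=-\mathbf uQ^{-1}\mathbf v$. By the Schur complement formula, $ze_{11}-L$ and $z-P$ are invertible simultaneously, and
\begin{equation}\label{schur}
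(ze_{11}-L)^{-1}=\begin{pmatrix}1\\-Q^{-1}\mathbf v\end{pmatrix}(z-P)^{-1}\begin{pmatrix}1&-\mathbf uQ^{-1}\end{pmatrix}-\begin{pmatrix}0&0\\0&Q^{-1}\end{pmatrix}.
\end{equation}
Put
\[
\Lambda_N(z)=(ze_{11}-\gamma)\otimes I_N-\sum_k\beta_k\otimes A_N^{(k)},\qquad B_N(z)=\Lambda_N(z)^{-1},\qquad Y_N=\sum_v\zeta_v\otimes\frac{X_N^{(v)}}{\sqrt N}.
\]
On $N\times N$ matrices, $\det Q$ is a polynomial without zeros, hence a constant. So there is $c_N\ne0$, independent of the matrices, such that
\begin{equation}\label{det}
\det(\Lambda_N(z)-wY_N)=c_N\det\big(z-P(wX_N/\sqrt N,A_N)\big).
\end{equation}
Let $\Lambda(z)$ be defined like $\Lambda_N(z)$, with $a$ in place of $A_N$. For $z\notin\S$, Lemma \ref{dyson} applies to $\Lambda(z)$. In particular,
\begin{equation}\label{incl}
\spect P(0,a)\subset\S .
\end{equation}

\begin{lemma}\label{local}
Assume {\bf(A1)}. Let $z_0\notin\S$, and let $M_N^{(0)}$ be $L^2$-conditioned near $z_0$. There are an open disk $D$ centered at $z_0$, constants $K$, $\theta$ and $\rho_0>1$, and holomorphic maps $B_N^\flat:D\to\M_m\otimes\M_N$ with the following properties. For large $N$, $wB_N^\flat(z)$ is $(K,\theta)$-subcritical for all $z\in D$ and $|w|<\rho_0$, and
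\[
\sup_{z\in D}\|B_N(z)-B_N^\flat(z)\|_2\to0 .
\]
If $M_N^{(0)}$ is well-conditioned at $z_0$, one can take $B_N^\flat=B_N$.
\end{lemma}
\begin{proof}
Fix $0<\kappa<\|\Lambda(z_0)^{-1}\|^{-1}$. By {\bf(A1)}, only $o(N)$ singular values of $\Lambda_N(z_0)$ are below $\kappa$. Raise them to $\kappa$ in a singular value decomposition, and call the result $\Lambda_N(z_0)+D_N$. Then $\|D_N\|\le\kappa$ and $D_N$ has rank $r_N=o(N)$. In the well-conditioned case, \eqref{schur} allows us to choose $\kappa$ so small that $D_N=0$ for large $N$. For $|z-z_0|\le\kappa/2$, set $B_N^\flat(z)=(\Lambda_N(z)+D_N)^{-1}$. Then
\[
\|B_N^\flat(z)\|\le2/\kappa,\qquad\|B_N^\flat(z)-B_N^\flat(z_0)\|\le2|z-z_0|/\kappa^2 .
\]

Let $g(x)=1/\max(x,\kappa^2)$. The matrices $B_N^\flat(z_0)$ and $g(\Lambda_N(z_0)^*\Lambda_N(z_0))\Lambda_N(z_0)^*$ differ by a matrix of bounded norm and rank at most $r_N$. Also $g(\Lambda(z_0)^*\Lambda(z_0))\Lambda(z_0)^*=\Lambda(z_0)^{-1}$. Approximating $g$ by polynomials and using {\bf(A1)}, we obtain $\Delta_{B_N^\flat(z_0)}\to\Delta_{\Lambda(z_0)^{-1}}$. By Lemma \ref{dyson}, there are $h\ge I$ and $\theta_1<1$ such that $\Delta_{B_N^\flat(z)}(h)\le\theta_1h$ for large $N$ and all $z$ in a small disk $D$. Choose $\rho_0>1$ with $\theta:=\rho_0^2\theta_1<1$. This gives the first property.

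Shrink $D$ so that \eqref{L2} holds on it. Then $B_N$ is defined on $D$ for large $N$, and $B_N-B_N^\flat=B_ND_NB_N^\flat$. By \eqref{schur}, and because $D_N$ has rank $r_N$, for every $\varepsilon>0$ we have
\[
\|B_N(z)D_N\|_2^2\le C\Big(\frac{r_N}N+\frac{r_N}{N\varepsilon^2}+\frac1N\sum_{s_i\le\varepsilon}s_i^{-2}\Big),\qquad s_i=s_i(z-M_N^{(0)}).
\]
Let $N\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{No outlier; proof of Theorem \ref{none}}\label{no}
\subsection{Ideas of the proof}
Let $E_l=I_m\otimes e_l$, an $mN\times m$ matrix, so that $YE_l$ is the $l$-th block column of $Y$. For $J\subset\{1,\dots,N\}$, put $\Pi_J=\sum_{l\in J}E_lE_l^*$ and $Y_J=Y\Pi_J$. We call the entries $X_{ij}^{(v)}$ \emph{small} if they are independent, centered, of variance at most one, and bounded by $2\sqrt N/(\log N)^3$. The proof rests on three propositions.

\begin{proposition}\label{light}
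Let $\Omega\subset\C^2$ be open, and let $B_N^\flat$ be deterministic holomorphic maps on $\Omega$ with $(K,\theta)$-subcritical values. Fix $1<\rho<\theta^{-1/2}$. There is $C_0=C_0(K,\theta,\rho)$ with the following property. Let $Y_N$ have small entries, let $\K\subset\Omega$ be compact, and let $J'$ and $J$ be disjoint deterministic sets of indices. For large $N$, with probability at least $1-N^{-2}$,
\[
\big\|\big(I-B_N^\flat(\xi)(Y_{N,J'}+wY_{N,J})\big)^{-1}\big\|\le C_0\qquad\text{for all }\xi\in\K,\ |w|\le\rho .
\]
\end{proposition}

The second proposition uses second moments only. Throughout, $\alpha=2/m$.

\begin{proposition}\label{moment}
There are constants $C_m$ and $C'_m$, depending only on $m$, with the following property. Let $Y=\sum_ly_lE_l^*$, where the $y_l$ are independent centered $mN\times m$ random matrices with $\E y_ly_l^*\le(\kappa_l^2/N)I$. If $B$ is deterministic and $C_m\sum_l\kappa_l^2\|E_l^*B\|_2^2\le1/4$, then
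\[
\E|\det(I-BY)|^\alpha\le2,\qquad\E\|\adj(I-BY)B\|_2^\alpha\le C_m'\|B\|_2^\alpha .
\]
\end{proposition}

Under {\bf(X2)}, truncate each entry at level $\sqrt N/(\log N)^3$ and recenter it. This gives $Y_N=Y_N^\flat+Y_N^\sharp$, where $Y_N^\flat$ has small entries and $Y_N^\sharp$ is built from centered entries of variance at most $\delta_N^2$.

\begin{proposition}\label{stab}
Assume {\bf(X2)}. Let $B_N$ and $B_N^\flat$ be deterministic holomorphic maps on an open set $\Omega\subset\C^2$. Suppose that $B_N^\flat$ has $(K,\theta)$-subcritical values and that $\sup_\Omega\|B_N-B_N^\flat\|_2\to0$. Then, for every compact $\K\subset\Omega$,
\[
\sup_{\xi\in\K}\Big|\frac{\det(I-B_N(\xi)Y_N)}{\det(I-B_N^\flat(\xi)Y_N^\flat)}-1\Big|\longrightarrow0\quad\text{in probability}.
\]
In particular, with probability tending to one, neither determinant vanishes on $\K$.
\end{proposition}

Proposition \ref{light} follows from the matrix concentration theory of \cite{BBvH,BvH}, which was applied to non-Hermitian outliers in \cite{H2}. The use of a moment of the determinant to control a random holomorphic function comes from \cite{BCGZ}. Here, however, a single entry can occur with degree $m$ in the determinant, whose second moment may then be infinite. Proposition \ref{moment} uses the exponent $2/m$ instead, at the cost of a constant $C_m$. This loss would prevent us from reaching the boundary of $\S$. We remove it in Proposition \ref{stab} by exposing the columns in finitely many groups, and by comparing with the truncated model after each group.

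\begin{proof}[Proof of Theorem \ref{none}]
By compactness, it suffices to treat a closed disk around each $z_0\in\K$ that is contained in the disk $D$ of Lemma \ref{local}. Let $\Omega=D\times\{|w|<\rho_0\}$. By \eqref{det}, we must show that $I-wB_N(z)Y_N$ is invertible for $z$ in the closed disk and $|w|\le1$.

For (i), apply Proposition \ref{stab} to $wB_N(z)$ and $wB_N^\flat(z)$.

For (ii), we may take $B_N^\flat=B_N$. Truncate the entries at a fixed level $L$ and recenter them, obtaining $Y_N^L$. By Proposition \ref{light} and the Borel--Cantelli lemma, almost surely $\|(I-wB_N(z)Y_N^L)^{-1}\|\le C_0$ on our set for large $N$. The constant $C_0$ does not depend on $L$. The Bai--Yin theorem \cite[Theorem 5.8]{BS} gives, almost surely,
\[
\limsup_N\|Y_N-Y_N^L\|\le C\max_v\E\big[|X_{11}^{(v)}|^2\mathbf 1_{\{|X^{(v)}_{11}|>L\}}\big]^{1/2}.
\]
Choose $L$ so that the right side is less than $1/(2C_0K)$, and use a Neumann series.
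\end{proof}

\subsection{Proof of Proposition \ref{light}}
We recall the result we need. Let $H=H_0+\sum Z_i$ be a selfadjoint $d\times d$ matrix, where $H_0$ is deterministic and the $Z_i$ are independent, selfadjoint and centered, with $\|Z_i\|\le R$. Put $\sigma^2=\|\E(H-H_0)^2\|$, and let $\mathsf v^2$ be the norm of the covariance matrix of the entries of $H$. Write the Gaussian matrix with the same mean and covariance as $H_0+\sum H_kg_k$, with independent standard real Gaussians $g_k$. Let $H_{\rm free}=H_0\otimes1+\sum H_k\otimes s_k$, with free standard semicirculars $s_k$. By \cite[Theorem 2.6]{BvH} and \cite[Theorem 2.10]{BBvH}, with probability at least $1-2de^{-x}$, the spectrum of $H$ lies within distance
\begin{equation}\label{bvh}
C\big(\sqrt{\mathsf v\sigma}\,(\log d)^{3/4}+\mathsf vx^{1/2}+R^{1/3}\sigma^{2/3}x^{2/3}+Rx\big)
\end{equation}
of the spectrum of $H_{\rm free}$. Here $C$ is universal, and we have bounded the parameter $\sigma_*$ of those papers by $\mathsf v$.

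Fix $\xi$ and $w$. The matrix $B=\rho B_N^\flat(\xi)$ is $(\rho K,\rho^2\theta)$-subcritical, and $Y=(Y_{N,J'}+wY_{N,J})/\rho$ has small entries. Take
\[
H=\begin{pmatrix}0&I-BY\\(I-BY)^*&0\end{pmatrix},\qquad d=2mN,
\]
with one summand $Z_\iota$ for each entry. Then $\sigma\le C$ and $R\le C(\log N)^{-3}$. The real linear map sending the vector of entries to $H-H_0$ has norm $O(N^{-1/2})$ into the Hilbert--Schmidt class, so $\mathsf v\le CN^{-1/2}$. For $x=16\log N$, the quantity \eqref{bvh} tends to zero.

The Gaussian counterpart of an entry is $\mu_\iota g_\iota+\nu_\iota g'_\iota$ with $|\mu_\iota|^2+|\nu_\iota|^2\le1$. So $H_{\rm free}$ is the hermitization of an operator covered by Lemma \ref{fock}, and its spectrum avoids a fixed interval around zero. Hence $\|(I-BY)^{-1}\|\le C_0/2$ outside an event of probability $O(N^{-15})$, for a constant $C_0=C_0(K,\theta,\rho)$.

Apply this on an $N^{-2}$-net of $\K\times\{|w|\le\rho\}$ with $O(N^{12})$ points. By Cauchy's estimates, $B_N^\flat$ is uniformly Lipschitz near $\K$, and $\|Y_N\|\le CN$ deterministically. Thus $BY$ differs by $O(1/N)$ from its value at the nearest point of the net. A Neumann series completes the proof.\qed

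\subsection{Proof of Proposition \ref{moment}}
We replace the block columns one at a time by Gaussian ones, as in Lindeberg's method. Each replacement is an inequality with no error term. Complex Gaussian variables are centered and rotation invariant.

\medskip\noindent{\bf Step 1: A scalar inequality.}
Let $g_0$ be a standard complex Gaussian. There is $C_m$ such that
\begin{equation}\label{scalar}
\big(\E|1-sg_0|^\alpha\big)^m\ge1+s^2/C_m,\qquad s\ge0 .
\end{equation}
This is a weak form of complex hypercontractivity \cite{J}, and it has a direct proof. The mean of $|1-x|^\alpha$ on the circle $|x|=r$ is at least $1$ by subharmonicity. For $r<1$ it is at least $1+r^2/m^2$, by Parseval's identity for $(1-x)^{1/m}$. Hence
\[
\E|1-sg_0|^\alpha\ge1+s^2m^{-2}\,\E\big[|g_0|^2\mathbf 1_{\{s|g_0|<1\}}\big],
\]
which proves \eqref{scalar} on bounded intervals. As $s\to\infty$, the left side of \eqref{scalar} is equivalent to $s^2(\E|g_0|^\alpha)^m$.

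\medskip\noindent{\bf Step 2: Replacing one block column.}
Let $g_l$ be an $mN\times m$ matrix with independent complex Gaussian entries of variance $C_m\kappa_l^2/N$. We claim that, for every deterministic $Z$,
\begin{equation}\label{replace}
\E|\det(Z-By_lE_l^*)|^\alpha\le\E|\det(Z-Bg_lE_l^*)|^\alpha .
\end{equation}
The determinants have degree at most $m$ in $y_l$ and $g_l$, and $m\alpha=2$. By dominated convergence both sides are continuous in $Z$, so we may assume that $Z$ is invertible. Put $r=E_l^*Z^{-1}B$. After division by $|\det Z|^\alpha$, the claim reads
\[
\E|\det(I_m-ry_l)|^\alpha\le\E|\det(I_m-rg_l)|^\alpha .
\]
Let $d_1^2,\dots,d_m^2$ be the eigenvalues of $\kappa_l^2rr^*/N$. By Minkowski's inequality, $\det^{1/m}$ is concave and increasing on positive semidefinite $m\times m$ matrices. Since $y_l$ is centered,
\[
\E|\det(I_m-ry_l)|^\alpha\le\det\big(\E[(I_m-ry_l)(I_m-ry_l)^*]\big)^{1/m}\le\prod_i(1+d_i^2)^{1/m}.
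\]
On the other hand, $\det(I_m-rg_l)$ has the law of $\det(I_m-\sqrt{C_m}\diag(d_i)G)$, where $G$ is an $m\times m$ matrix of independent standard complex Gaussians. The function $|\det|^\alpha$ is subharmonic in each entry of $G$. Setting the off-diagonal entries to zero therefore does not increase its expectation. With \eqref{scalar}, we get
\[
\E|\det(I_m-rg_l)|^\alpha\ge\prod_i\E\big|1-\sqrt{C_m}\,d_ig_0\big|^\alpha\ge\prod_i(1+d_i^2)^{1/m}.
\]
This proves \eqref{replace}.

\medskip\noindent{\bf Step 3: The Gaussian determinant.}
Apply \eqref{replace} for $l=1,\dots,N$, each time conditionally on the other columns. This replaces $Y$ by $\mathbf G\mathbf D$, where $\mathbf G$ is an $mN\times mN$ matrix of independent standard complex Gaussians and $\mathbf D=\sum_l(C_m\kappa_l^2/N)^{1/2}E_lE_l^*$.

Let $b_i$ be the singular values of $\mathbf DB$. Then $\det(I-B\mathbf G\mathbf D)=\det(I-\mathbf DB\mathbf G)$ has the law of $\det(I-\diag(b_i)\mathbf G)$. The principal minors of $\mathbf G$ are orthogonal in $L^2$, and a minor of size $k$ has second moment $k!$. Thus, with
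\[
\omega=\sum_ib_i^2=C_m\sum_l\kappa_l^2\|E_l^*B\|_2^2,
\]
we have
\[
\E|\det(I-B\mathbf G\mathbf D)|^2=\sum_{k\ge0}k!\sum_{i_1<\dots<i_k}b_{i_1}^2\cdots b_{i_k}^2\le\sum_{k\ge0}\omega^k .
\]
Since $\alpha\le2$, Jensen's inequality gives
\begin{equation}\label{half}
\E|\det(I-BY)|^\alpha\le2\qquad\text{whenever }\omega\le1/2 .
\end{equation}

\medskip\noindent{\bf Step 4: The adjugate.}
Assume $B\ne0$ and $\omega\le1/4$. Define $\epsilon$ by $C_mm\epsilon^2\|B\|_2^2=1/4$. Let $G'$ be an $mN\times mN$ matrix, independent of $Y$, with independent complex Gaussian entries of variance $\epsilon^2/N$. For $|x|=1$, the matrix $Y+xG'$ satisfies our hypotheses with $\kappa_l^2+m\epsilon^2$ in place of $\kappa_l^2$. By \eqref{half}, the polynomial $p(x)=\det(I-B(Y+xG'))$ satisfies $\E|p(x)|^\alpha\le2$ on the unit circle.

By subharmonicity, $\max_{|x|=1/2}|p|^\alpha$ is at most three times the mean of $|p|^\alpha$ on the unit circle. Cauchy's estimate then gives $\E|p'(0)|^\alpha\le24$. Given $Y$, the variable $p'(0)=-\Tr(\adj(I-BY)BG')$ is complex Gaussian with variance $\epsilon^2\|\adj(I-BY)B\|_2^2$. Therefore
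\[
\epsilon^\alpha\,\E|g_0|^\alpha\ \E\|\adj(I-BY)B\|_2^\alpha\le24,
\]
which is the second assertion.\qed

\subsection{Proof of Proposition \ref{stab}}
We drop the index $N$ from the matrices. Fix $1<\rho'<\rho<\theta^{-1/2}$, and let $C_0$ be given by Proposition \ref{light}. Put $C_1=C_0K$ and $\kappa^2=4\rho^2\|\eta(I)\|$.

\medskip\noindent{\bf Step 1: Groups of columns.}
Choose an integer $n$, independent of $N$, such that
\begin{equation}\label{n}
C_m\kappa^2\cdot\frac{2mC_1^2}{n}\le\frac1{16}.
\end{equation}
Partition $\{1,\dots,N\}$ into sets $J_1,\dots,J_n$ of size at most $2N/n$, and write $Y_{\le k}=Y_{J_1\cup\dots\cup J_k}$. Define
\[
d_k=\det(I-BY_{\le k}),\qquad R_k=(I-BY_{\le k})^{-1}B,
\]
and define $d_k^\flat,R_k^\flat$ in the same way from $B^\flat,Y^\flat$. Whenever the inverses exist,
\begin{equation}\label{rec}
d_{k+1}=d_k\det(I-R_kY_{J_{k+1}}),\qquad R_{k+1}=(I-R_kY_{J_{k+1}})^{-1}R_k ,
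\end{equation}
and the same identities hold for the truncated model. By Proposition \ref{light}, on any compact subset of $\Omega$ and with probability tending to one, we have for all $0\le k<n$
\begin{equation}\label{good}
d_k^\flat\neq0,\qquad\|R_k^\flat\|\le C_1,\qquad\det(I-wR_k^\flat Y^\flat_{J_{k+1}})\ne0\quad\text{for }|w|\le\rho .
\end{equation}
We prove the following statement by induction on $k$.
\begin{itemize}
\item[$(H_k)$] For every compact $\K\subset\Omega$, with probability tending to one $d_kd_k^\flat$ has no zero in $\K$, and $\sup_\K\big(\|R_k-R_k^\flat\|_2+|d_k/d_k^\flat-1|\big)\to0$ in probability.
\end{itemize}
The statement $(H_0)$ is our hypothesis, and $(H_n)$ implies the proposition.

\medskip\noindent{\bf Step 2: A holomorphic interpolation.}
Assume $(H_k)$ with $k<n$, and put $J=J_{k+1}$. Fix $\K$, and a bounded open set $\Omega'\supset\K$ whose closure lies in $\Omega$. There is a deterministic sequence $\epsilon_N\to0$, with $\epsilon_N\ge\delta_N$ and $\epsilon_N>0$, for which the event
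\[
\mathcal G_N=\big\{d_kd_k^\flat\ne0,\ \ \|R_k^\flat\|\le C_1\ \text{ and }\ \|R_k-R_k^\flat\|_2\le\epsilon_N\ \text{ on }\Omega'\big\}
\]
has probability tending to one. This event depends only on the columns in $J_1\cup\dots\cup J_k$. Condition on these columns, and assume that $\mathcal G_N$ holds. Let $T_N=\epsilon_N^{-1/2}$. For $\xi\in\Omega'$, $|w|<\rho$ and $|\tau|<T_N$, put
\begin{gather*}
R(\xi,\tau)=R_k^\flat(\xi)+\tau\big(R_k(\xi)-R_k^\flat(\xi)\big),\qquad Y(\tau)=Y_J^\flat+\tau Y_J^\sharp,\\
F(\xi,w,\tau)=\det\big(I-wR(\xi,\tau)Y(\tau)\big),\qquad G(\xi,w,\tau)=\adj\big(I-wR(\xi,\tau)Y(\tau)\big)R(\xi,\tau).
\end{gather*}
The functions $F$ and $G$ are holomorphic in all variables.

For large $N$, the matrix $Y(\tau)$ is built from independent centered entries of variance at most $(1+T_N\delta_N)^2\le4$. The block columns of $wY(\tau)$ therefore satisfy the hypothesis of Proposition \ref{moment} with $\kappa_l^2=\kappa^2\mathbf 1_{\{l\in J\}}$. Moreover,
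\[
\|\Pi_JR(\xi,\tau)\|_2\le C_1\sqrt{2m/n}+\epsilon_N^{1/2},\qquad\|R(\xi,\tau)\|_2\le C_1\sqrt m+\epsilon_N^{1/2}.
\]
By \eqref{n}, Proposition \ref{moment} applies for large $N$. It bounds the conditional expectation of $|F|^\alpha+\|G\|_2^\alpha$ by a constant, uniformly in $(\xi,w,\tau)$.

The function $|F|^\alpha+\|G\|_2^\alpha$ is plurisubharmonic. Use the submean inequality on polydisks of fixed radii in the variables $(\xi,w,\tau/T_N)$. The supremum of this function on
\[
\mathcal D_N=\K\times\{|w|\le\rho'\}\times\{|\tau|\le T_N/2\}
\]
is then at most a constant times its average over the whole domain. Hence
\[
S_N:=\sup_{\mathcal D_N}\big(|F|+\|G\|_2\big)=O_\P(1).
\]

\medskip\noindent{\bf Step 3: Conclusion.}
The Schwarz lemma in the variable $\tau$ gives, for $\xi\in\K$,
\begin{equation}\label{schwarz}
|F(\xi,1,1)-F(\xi,1,0)|+\|G(\xi,1,1)-G(\xi,1,0)\|_2\le8S_N/T_N ,
\end{equation}
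and the right side tends to zero in probability.

On the event \eqref{good}, the function $w\mapsto F(\xi,w,0)$ has no zero in $|w|\le\rho'$. It is bounded there by $S_N$ and equals $1$ at the origin. Harnack's inequality for the nonnegative harmonic function $\log S_N-\log|F(\xi,\cdot,0)|$ yields
\begin{equation}\label{harnack}
|F(\xi,1,0)|\ge S_N^{-2/(\rho'-1)}.
\end{equation}
By \eqref{schwarz} and \eqref{harnack}, with probability tending to one $F(\xi,1,1)$ has no zero in $\K$. Also, uniformly on $\K$ and in probability,
\[
\frac{F(\xi,1,1)}{F(\xi,1,0)}\to1,\qquad\Big\|\frac{G(\xi,1,1)}{F(\xi,1,1)}-\frac{G(\xi,1,0)}{F(\xi,1,0)}\Big\|_2\to0 .
\]
By \eqref{rec}, the first quotient is $(d_{k+1}/d_k)/(d^\flat_{k+1}/d^\flat_k)$, and the second expression is $\|R_{k+1}-R_{k+1}^\flat\|_2$. This proves $(H_{k+1})$.\qed

\section{Stable outliers; proofs of Theorems \ref{main} and \ref{rate}}\label{stable}

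\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{none} with $\K=\partial\Gamma$. On $\mathcal E_N$, the matrix $P(wX_N/\sqrt N,A_N)$ has no eigenvalue on $\partial\Gamma$ for $w\in[0,1]$. Its eigenvalues depend continuously on $w$, so the number of them in $\Gamma$ is the same at $w=0$ and at $w=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
{\bf Step 1: An isotropic estimate for the pencil.}
Let $M_N^{(0)}$ be well-conditioned on $\Gamma$, and let $x,y\in\C^{mN}$ be deterministic vectors of bounded norm. Put
\[
\psi_N(z)=x^*\big((\Lambda_N(z)-Y_N)^{-1}-B_N(z)\big)y=x^*B_NY_N(I-B_NY_N)^{-1}B_Ny .
\]
We claim that
\begin{equation}\label{iso}
\sup_\Gamma|\psi_N|=O_\P(N^{-1/2}).
\end{equation}
It suffices to work on a closed disk inside a disk $D$ given by Lemma \ref{local}, with $B_N^\flat=B_N$. Take any deterministic sequence $t_N=o(\sqrt N)$, and set $\widetilde B_N=B_N+t_NB_Nyx^*B_N$. Then $\sup_D\|\widetilde B_N-B_N\|_2=O(|t_N|/\sqrt N)\to0$.

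Apply Proposition \ref{stab} to the pairs $(w\widetilde B_N,wB_N)$ and $(wB_N,wB_N)$, and divide the two conclusions at $w=1$. Uniformly on the closed disk and in probability,
\[
1-t_N\psi_N(z)=\frac{\det(I-\widetilde B_N(z)Y_N)}{\det(I-B_N(z)Y_N)}\longrightarrow1 .
\]
Thus $t_N\sup|\psi_N|\to0$ in probability for every $t_N=o(\sqrt N)$, which is equivalent to \eqref{iso}. By \eqref{schur}, the choice $x=e_1\otimes x_N$, $y=e_1\otimes y_N$ proves (i).

\medskip\noindent{\bf Step 2: The ratio of determinants.}
Assume {\bf(A2)}. The tuple $A_N'$ satisfies {\bf(A1)} with the same limit $a$. Let $\Lambda_N'$ be its pencil. Then $\Lambda_N=\Lambda_N'-\mathsf P\mathsf Q$, where $\mathsf P$ and $\mathsf Q^*$ are $mN\times r$ matrices of bounded norm and $r$ is fixed. By Theorem \ref{none}, with probability tending to one $M_N'$ has no eigenvalue in $\Gamma$. By \eqref{det},
\[
\frac{\det(z-M_N)}{\det(z-M_N')}=\det\big(I_r-\mathsf Q(\Lambda_N'(z)-Y_N)^{-1}\mathsf P\big),\qquad f_N(z)=\det\big(I_r-\mathsf Q\Lambda_N'(z)^{-1}\mathsf P\big).
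\]
The second $r\times r$ matrix is uniformly bounded on $\Gamma$. By \eqref{iso} for $A_N'$, the first differs from it by $O_\P(N^{-1/2})$. This proves \eqref{ratio}. The assertion about $\Gamma_N$ follows from Rouch\'e's theorem, which holds for arbitrary compact sets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{confine}]
Take $\Gamma=\{z:d(z,\S)\le\varepsilon\}$. The matrices $M_N^{(0)}$ are bounded in norm, and they are well-conditioned on $\{d(z,\S)\ge\varepsilon,\ |z|\le C\}$ for every $C$. So all their eigenvalues lie in $\Gamma$ for large $N$, and Theorem \ref{main}(i) applies. In the absence of deterministic matrices, $M_N^{(0)}=P(0)I_N$ and $P(0)\in\S$ by \eqref{incl}, so the hypothesis holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
Let $p_0=P(0,0)$, which belongs to $\S$ by \eqref{incl}. Take $C$ large and $\K=\{d(z,\S)\ge2\varepsilon,\ |z|\le C\}$. Condition {\bf(A2)} holds on $\K$ with $A_N'=0$. The function $f_N$ is the product of $(z-\lambda)/(z-p_0)$ over the boundedly many eigenvalues $\lambda\ne p_0$ of $M_N^{(0)}$. Hence, for some $c_0>0$,
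\[
|f_N(z)|\ge c_0\prod_{i\le j}|z-\lambda_i|,\qquad z\in\K .
\]
By Remark \ref{compare}, $M_N^{(0)}$ is well-conditioned on $\{d(z,\S)=2\varepsilon\}$. Theorem \ref{main}(i), applied to $\{d(z,\S)\le2\varepsilon\}$, shows that with probability tending to one exactly $j$ eigenvalues of $M_N$ lie outside this set.

Let $\varrho_N\to0$ with $\sqrt N\varrho_N^j\to\infty$, and consider the union of the closed disks of radius $\varrho_N$ centered at the $\lambda_i$. It has at most $j$ connected components. Each has diameter at most $2j\varrho_N$, and $|f_N|\ge c_0\varrho_N^j$ on its boundary. Theorem \ref{rate}(ii), applied to each component, matches the eigenvalues with error at most $2j\varrho_N$. Since $\varrho_N$ is arbitrary, the error is $O_\P(N^{-1/(2j)})$. If the $\lambda_i$ stay apart, then $|f_N|\ge c_0'\varrho_N$ on these boundaries, and the condition $\sqrt N\varrho_N\to\infty$ suffices.
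\end{proof}

\end{document}
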